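# The tip of an SLE curve via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Zhan's ergodic theorem for the tip of an SLE curve, together with the reversibility and conformal-image theorems on which it rests. Reversibility follows from a commutator identity and the maximum principle, applied to moments of the coefficients of the Loewner map. The proof uses no conformal welding, removability, Gaussian free field or earlier SLE reversibility theorem. It covers $0<\kappa\le4$.

## 1. Results and background

Let $\mathbb D^*=\{|z|>1\}\cup\{\infty\}$, and let $\operatorname{cap}$ denote the logarithm of logarithmic capacity. Let $(\theta_t)_{t\in\mathbb R}$ be the stationary solution in $(0,2\pi)$ of
$$d\theta_t=\sqrt\kappa\,dB_t+\tfrac{\kappa+4}{2}\cot(\theta_t/2)\,dt. \tag{1}$$
Its marginal law $\mu$ has density proportional to
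$$p(\theta)=\sin(\theta/2)^{2+8/\kappa}.$$
Take $y_0$ uniform on $[0,2\pi)$ and independent of $\theta$, and define $x,y$ by
$$\dot y_t=-\cot(\theta_t/2),\qquad x_t=y_t+\theta_t. \tag{2}$$
*Whole-plane* $\mathrm{SLE}(\kappa;\kappa+2)$ is the Loewner chain $g_t:\widehat{\mathbb C}\setminus K_t\to\mathbb D^*$ given by
$$\partial_tg_t=g_t\,\frac{e^{ix_t}+g_t}{e^{ix_t}-g_t},\qquad \lim_{t\to-\infty}e^tg_t(z)=z. \tag{3}$$
We write $f_t=g_t^{-1}$. For $\kappa\le4$, the hull $K_t$ is a simple arc $\gamma[-\infty,t]$, with $\gamma(-\infty)=0$ and $\operatorname{cap}K_t=t$.

In the following theorems $0<\kappa\le4$, the time $t_0>0$ is fixed, and $\beta$ is a chordal $\mathrm{SLE}_\kappa$ in $D=\mathbb H$ or a radial $\mathrm{SLE}_\kappa$ in $D=\mathbb D$, parametrized by capacity.

**Theorem 1 (reversibility).** The curve $\gamma(t)-\gamma(0)$, $-\infty\le t\le0$, traversed backwards and reparametrized by capacity, has the law of $\gamma|_{[-\infty,0]}$.

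**Theorem 2 (the tip).** One can couple $\beta$ with a curve $\Gamma$ and a conformal map $\Phi:D\to\widehat{\mathbb C}$ so that $\Phi(\beta(t_0))=0$ and $\Phi(\beta(t_0-t))$, $0\le t\le t_0$, is an initial segment of $\Gamma$ up to time change. In the chordal case, $\Gamma$ has the law of $\gamma|_{[-\infty,0]}$. In the radial case, the two laws are equivalent, that is, mutually absolutely continuous.

**Theorem 3 (ergodicity).** For $0\le t<t_0$, let $v(t)=\operatorname{cap}\beta[t,t_0]$. Let $h(t)$ be the harmonic measure from $\infty$ of the left side of $\beta[t,t_0]$ in $\widehat{\mathbb C}\setminus\beta[t,t_0]$. For every $\varphi\in C[0,2\pi]$, almost surely
$$\lim_{t\uparrow t_0}\frac1{v(t)-v(0)}\int_0^t\varphi(2\pi h(r))\,dv(r)=\int\varphi\,d\mu .$$

### Previous work

For $\kappa<4$, these are Theorems 5.1, 5.3–5.4 and 6.6 of Zhan [Z1]. (The factor $2\pi$ is omitted in Theorem 6.6 there by a misprint; compare its Proposition 6.5.) Zhan's proof has two deep inputs:

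- the symmetry of the backward SLE welding, proved by Rohde and Zhan [RZ] by constructing a global coupling of two backward SLEs;
- the conformal removability of SLE, which combines the Hölder estimates of [RS] with the Jones–Smirnov theorem [JS].

The other routes I know also need substantial machinery. Welding symmetry can be approached through Sheffield's quantum zipper [S]. The tip can be approached through the capacity decomposition of [Z2] and the whole-plane reversibility theorem of imaginary geometry [MS]. The removability of $\mathrm{SLE}_4$ [KMS] makes $\kappa=4$ accessible to Zhan's argument. This account is from memory, as I could not search the literature.

### What is new

The main contribution is the proof of Theorem 1 in Section 3, which replaces both deep inputs by three calculus lemmas. Stationarity gives a differential equation for the conditional moments of the Loewner coefficients. A commutator identity and the maximum principle show that these moments also satisfy the equation with the two ends of the curve exchanged. Uniqueness then gives the symmetry.

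The case $\kappa=4$ needs no extra work, and the symmetry is obtained for marked hulls for every $\kappa<8$. We also avoid the normalized backward traces of [Z1], and replace its boundary derivative estimates by a soft comparison.

The commutator identity is Dubédat's commutation relation [D] with $\kappa$ replaced by $-\kappa$, and is the infinitesimal form of the commutation in [RZ]. Kytölä and Kemppainen [KK] proposed studying reversibility through polynomials in Loewner coefficients. Moments of whole-plane coefficients are studied in [DNNZ]. Section 4 uses a coordinate change of the kind found in [SW, RZ], and the order of the three theorems is Zhan's. No result of these papers is assumed.

## 2. Standard facts

We use Itô calculus, Birkhoff's theorem, and classical function theory and Loewner theory [L]. The only SLE theorem we need is the one required to state the results: for $\kappa\le4$, chordal and radial $\mathrm{SLE}_\kappa$ are simple curves that meet the boundary only at their starting points [RS; L, Chapter 6].

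**(a) The angle diffusion.** For $b\ge\kappa/4$, the diffusion $d\theta=\sqrt\kappa\,dB+b\cot(\theta/2)\,dt$ has scale density $\sin(\theta/2)^{-4b/\kappa}$, which is nonintegrable at both endpoints. Its speed measure is finite, with density proportional to $\sin(\theta/2)^{4b/\kappa}$. By one-dimensional diffusion theory it never leaves $(0,2\pi)$. Started from its normalized speed measure, it is stationary, reversible and ergodic.

**(b) Absolute continuity.** Let $\kappa\le4$. Then (a) applies to both $b=1$ and $b=(\kappa+4)/2$. By Girsanov's theorem, localized to compact subintervals of $(0,2\pi)$, these two diffusions started from $\mu$ have equivalent laws on bounded time intervals. For $b=1$, (2) gives $dx=\sqrt\kappa\,dB$. So on bounded intervals the increments of our driving function $x$ have a law equivalent to that of $\sqrt\kappa B$.

**(c) The two ends.** Let $\kappa\le4$. By (b) and inversion, for each fixed $r$ the sets $g_r(K_t\setminus K_r)$, $t>r$, are traced by a simple curve in $\mathbb D^*$. Since $K_r$ shrinks to $0$ as $r\to-\infty$, this gives the simple curve $\gamma$. Each $f_t$ extends continuously to the unit circle, and
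$$f_t(e^{ix_t})=\gamma(t),\qquad f_t(e^{iy_t})=0. \tag{4}$$
For the second equality, note that by (2) the point $e^{iy_t}$ follows the flow (3) without meeting its singularity. Hence $f_t(e^{iy_t})=f_r(e^{iy_r})\in K_r$ for all $r<t$, and we let $r\to-\infty$.

By (4), $\theta_t/2\pi$ is the harmonic measure from $\infty$ of the right side of $K_t$.

## 3. Reversibility

Remove scale and translation by writing
$$f_t=e^tF_t+\text{const},\qquad F_t(z)=z+\sum_{n\ge2}b_n(t)z^{1-n}.$$
The area theorem gives $|b_n|\le1$. In this section $x$ and $y$ are taken modulo $2\pi$. By the scaling and rotation covariance of (3), the process $(F_t,x_t,y_t)$ is stationary, and its law is invariant under the rotations
$$(b_n,x,y)\mapsto(e^{in\alpha}b_n,\ x+\alpha,\ y+\alpha). \tag{5}$$

**Proposition 4.** For $0<\kappa<8$, the triples $(F_0,x_0,y_0)$ and $(F_0,y_0,x_0)$ have the same law.

### Notation

We work on the torus minus its diagonal, $\mathcal X=\{(x,y):x\ne y\}$. Put
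$$a=\frac\kappa2,\qquad \theta=x-y\in(0,2\pi),\qquad s=\sin\frac\theta2,\qquad c=\cot\frac\theta2,\qquad q=1+c^2 .$$
Exchanging $x$ and $y$ preserves $s$, $q$ and $p$, and changes the sign of $c$.

By (3), $\partial_tF_t=(E_{x_t}-1)F_t$ modulo constants, where
$$E_x=z\,\frac{z+e^{ix}}{z-e^{ix}}\,\partial_z .$$
In coefficients this reads $\dot b_n=V_{x_t}b_n$, with
$$V_xb_n=-nb_n+2e^{inx}+2\sum_{j=2}^{n-1}(1-j)e^{i(n-j)x}b_j .$$
Extend $V_x$ to a derivation, commuting with conjugation, of the polynomial ring $\mathcal P=\mathbb C[b_n,\bar b_n:n\ge2]$. Then $\frac d{dt}P(F_t)=(V_{x_t}P)(F_t)$ for $P\in\mathcal P$.

Give $b_n$ and $\bar b_n$ weight $n$. For a monomial $P$ of total weight $N$,
$$V_xP=-NP+(\text{terms of lower weight}). \tag{6}$$
Because we discarded the constant term of $f_t$, **every nonconstant monomial has weight at least 2**.

A *field* $u$ assigns to each point of $\mathcal X$ a linear functional on $\mathcal P$. Thus each $u(P)$ is a function on $\mathcal X$, and we call $u$ smooth if all these functions are smooth. The field of interest is
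$$m(P)(x,y)=\mathbb E[P(F_0)\mid x_0=x,\ y_0=y].$$
Each $m(P)$ is bounded, and $m(1)=1$.

Let $T_x$ be the transpose of $V_x$, so that $(T_xu)(P)=u(V_xP)$. If we restrict to polynomials of weight at most $N$, it is just a finite triangular matrix of trigonometric polynomials in $x$. Define
$$\begin{aligned}
D_1&=a\partial_x^2+c\,\big((a+3)\partial_x+\partial_y\big),& L_1&=D_1+T_x,\\
D_2&=a\partial_y^2-c\,\big((a+3)\partial_y+\partial_x\big),& L_2&=D_2+T_y .
\end{aligned}$$
Exchanging $x$ and $y$ exchanges $L_1$ and $L_2$. On functions of $\theta$ alone, both $D_1$ and $D_2$ act as $a\partial_\theta^2+(a+2)c\,\partial_\theta$.

### Three lemmas

**Lemma 5 (stationarity).** The field $m$ has a smooth version, and $L_1m=0$. Moreover, $(L_2m)(P)=O(1/s)$ for each $P$.

*Proof.* The process $(x_t,y_t)$ has generator $A=a\partial_x^2+(a+1)c\,\partial_x-c\,\partial_y$ and stationary density proportional to $p$. For $\chi\in C_c^\infty(\mathcal X)$, the expectation of $\chi(x_t,y_t)P(F_t)$ is constant in $t$. Itô's formula therefore gives
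$$\iint\big(m(P)\,A\chi+m(V_xP)\,\chi\big)\,p\,dx\,dy=0 .$$
Since $ap'=(a+2)cp$, the formal adjoint of $A$ with respect to $p\,dx\,dy$ is $D_1$. So $L_1m=0$ in the sense of distributions.

Let $P$ be a monomial of weight $N$. By (5), $m(P)=e^{iky}\psi(\theta)$ for an integer $k$ and a bounded function $\psi$. The equation becomes
$$a\psi''+(a+2)c\,\psi'+(ikc-N)\psi=-e^{-iky}\,m(V_xP+NP).$$
The right side is bounded, and by (6) it involves only lower weights. This linear ODE is nonsingular on $(0,2\pi)$, so induction on $N$ shows that $\psi$ is smooth.

The ODE also gives $(p\psi')'=O(p/s)$. Hence $p\psi'$ has a limit at each endpoint. Both limits vanish, because $\psi$ is bounded and $1/p$ is nonintegrable at each endpoint. Integrating from the nearer endpoint gives $p\psi'=O(p)$, so $\psi'$ is bounded.

Finally, $L_2m=(L_2-L_1)m$, and
$$D_1-D_2=\big(a(\partial_x-\partial_y)+(a+4)c\big)(\partial_x+\partial_y).$$
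We have $(\partial_x+\partial_y)m(P)=ik\,m(P)$, and the functions $\psi$, $\psi'$ and $m(V_yP-V_xP)$ are bounded. Thus $(L_2m)(P)=O(1/s)$. ∎

**Lemma 6 (commutation).** On smooth fields, $(L_1+q)L_2=(L_2+q)L_1$.

*Proof.* We must show that $[L_1,L_2]=q(L_1-L_2)$. Put $J_1=(a+3)\partial_x+\partial_y$ and $J_2=(a+3)\partial_y+\partial_x$. From $\partial_yc=-\partial_xc=q/2$ and $D_1c=D_2c=-cq$, we get
$$[D_1,D_2]=aq(\partial_xJ_2-\partial_yJ_1)+cq(J_1+J_2)=q(D_1-D_2).$$
Let primes denote derivatives in the subscript parameter. Then $[D_1,T_y]=cT_y'$ and $[T_x,D_2]=cT_x'$. After transposition, it remains to prove
$$V_yV_x-V_xV_y+c(V_x'+V_y')=q(V_x-V_y). \tag{7}$$

Both sides of (7) are derivations commuting with conjugation. It suffices to test them on the $b_n$, that is, coefficientwise on the series $F$ modulo constants. There $V_xF=(E_x-1)F$ and $V_yV_xF=(E_x-1)(E_y-1)F$. So (7) follows from
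$$[E_x,E_y]+c(E_x'+E_y')=q(E_x-E_y). \tag{8}$$

Put $z=e^{iw}$, $\xi=\cot\frac{w-x}2$ and $\eta=\cot\frac{w-y}2$. Then $E_x=-\xi\,\partial_w$ and $E_y=-\eta\,\partial_w$, and (8) reads
$$\tfrac12(\xi-\eta)(\xi\eta-1)-\tfrac c2(2+\xi^2+\eta^2)=-q(\xi-\eta).$$
With $d=\xi-\eta$, the cotangent addition formula says $\xi\eta+1=cd$. The left side is therefore $\frac12d(cd-2)-\frac c2(d^2+2cd)=-qd$, as required. ∎

**Lemma 7 (maximum principle).** Let $\kappa<8$ and $\epsilon\in\{0,1\}$. Suppose that $u$ is a smooth field with $u(1)=0$ and $u(P)=O(1/s)$ for each $P$. If $(L_1+\epsilon q)u=0$, then $u=0$.

*Proof.* Fix $\nu\in(1,8/\kappa)$. Direct differentiation gives
$$(D_1+q-2)s^{-\nu}=\Big(\frac{\kappa\nu}8-1\Big)\big(1+(\nu-1)c^2\big)s^{-\nu}<0. \tag{9}$$

Suppose $u\neq0$. Choose a monomial $P$ of least weight $N$ with $u(P)\not\equiv0$. Then $N\ge2$. The real operator $Q=D_1+\epsilon q-N$ satisfies $Q(u(P))=0$ by (6), and $Qs^{-\nu}<0$ by (9).

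Choose $w\in\{\pm\operatorname{Re}u(P),\pm\operatorname{Im}u(P)\}$ that is positive somewhere. Since $s^\nu w\to0$ at the diagonal, $s^\nu w$ attains a maximum $M>0$ on $\mathcal X$. At that point, $w-Ms^{-\nu}$ has a maximum with value $0$, so $Q(w-Ms^{-\nu})\le0$ there. But $Q(w-Ms^{-\nu})=-MQs^{-\nu}>0$, a contradiction. ∎

### Proof of Proposition 4

By Lemmas 5 and 6, the field $u=L_2m$ satisfies
$$(L_1+q)u=(L_2+q)L_1m=0.$$
Also $u(1)=0$ and $u(P)=O(1/s)$. Lemma 7 with $\epsilon=1$ gives $L_2m=0$.

Equivalently, the field $\widetilde m(x,y)=m(y,x)$ satisfies $L_1\widetilde m=0$. Lemma 7 with $\epsilon=0$, applied to $m-\widetilde m$, gives $m=\widetilde m$. Since the law of $(x_0,y_0)$ is symmetric,
$$\mathbb E[\chi(x_0,y_0)P(F_0)]=\mathbb E[\chi(y_0,x_0)P(F_0)]$$
for all $P\in\mathcal P$ and all continuous $\chi$ on the torus. The $b_n$ are bounded, so these expectations determine the law by the Stone–Weierstrass theorem. ∎

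### Proof of Theorem 1

To a triple $(F,x,y)$ associate the arc $F(\partial\mathbb D)-F(e^{iy})$, oriented away from its endpoint $0$. By (4), the triple $(F_0,x_0,y_0)$ gives $\gamma[-\infty,0]$, while $(F_0,y_0,x_0)$ gives the reversal of $\gamma[-\infty,0]-\gamma(0)$. Apply Proposition 4. ∎

*Example (not used below).* For $P=b_2$, Lemma 5 says $(D_1-2)m(b_2)=-2e^{2ix}$. The bounded solution is
$$m(b_2)=-\frac8{3\kappa+8}\,e^{i(x+y)}\sin^2\frac{x-y}2,$$
which is indeed symmetric in $x$ and $y$.

## 4. Proof of Theorem 2

We will couple $\beta$ with $\gamma$, after an equivalent change of measure in the radial case, so that a conformal map $\Psi$ on $D$ carries $\beta[0,t_0]$ onto a terminal segment of $\gamma[-\infty,0]$, with $\Psi(\beta(t_0))=\gamma(0)$. Theorem 1 then finishes the proof: take $\Phi=\Psi-\gamma(0)$, and let $\Gamma$ be the reversal of $\gamma[-\infty,0]-\gamma(0)$.

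**Radial case.** Put $\Psi(w)=f_{-t_0}(e^{ix_{-t_0}}/w)$. By (3), the curve $\Psi^{-1}(\gamma(t-t_0))$, $0<t\le t_0$, is the radial Loewner trace driven by $x_{-t_0}-x_{t-t_0}$. By Section 2(b), an equivalent change of measure makes it a radial $\mathrm{SLE}_\kappa$.

**Chordal case.** The idea is to view $\beta$ from a suitable random interior point. Let $G_t$ be the Loewner maps of $\beta$, so that $\partial_tG_t=2/(G_t-\lambda_t)$ with $\lambda=\sqrt\kappa B$. Take $\Theta\sim\mu$ independent of $\beta$, and define $z\in\mathbb H\setminus\beta[0,t_0]$ by
$$G_{t_0}(z)=\lambda_{t_0}+e^{i(\pi-\Theta/2)}.$$
For $0\le r\le t_0$, put
$$Z_r=G_{t_0-r}(z)-\lambda_{t_0-r},\qquad \vartheta_r=2\pi-2\arg Z_r,\qquad U(r)=\int_0^r\frac{4(\operatorname{Im}Z_t)^2}{|Z_t|^4}\,dt.$$

The process $\widetilde B_r=B_{t_0}-B_{t_0-r}$ is a Brownian motion independent of $Z_0$, and $dZ=-(2/Z)\,dr+\sqrt\kappa\,d\widetilde B$. In particular, $Z$ is adapted to the filtration of $\Theta$ and $\widetilde B$. Itô's formula for $\log Z$ gives
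$$d\vartheta=\sqrt{\kappa U'}\,d\widetilde B+\tfrac{\kappa+4}2\cot(\vartheta/2)\,U'\,dr,\qquad\vartheta_0=\Theta .$$
So $\vartheta\circ U^{-1}$ solves (1), started from $\mu$, up to the stopping time $S=U(t_0)$. Continue it with independent noise, and call the result $(\theta_{-t})_{t\ge0}$. By the reversibility in Section 2(a), $(\theta_t)_{t\le0}$ is a stationary solution of (1). With an independent uniform $y_0$, it defines $x$, $y$ and a whole-plane $\mathrm{SLE}(\kappa;\kappa+2)$ curve $\gamma$ up to time $0$.

The rest is deterministic. Let $M:\mathbb H\to\mathbb D^*$ be the Möbius map with $M(z)=\infty$ and $M(\infty)=e^{iy_{-S}}$. The normalized conformal map of $\mathbb D^*\setminus M(\beta[0,t])$ onto $\mathbb D^*$ is $M_t\circ G_t\circ M^{-1}$, where
$$M_t(w)=\zeta_t\,\frac{w-\overline{G_t(z)}}{w-G_t(z)}$$
for a suitable $\zeta_t$ of modulus one. Hence
$$\operatorname{cap}\big(\overline{\mathbb D}\cup M(\beta[0,t])\big)=\log\frac{|G_t'(z)|\operatorname{Im}z}{\operatorname{Im}G_t(z)}=S-U(t_0-t).$$
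The last equality holds because both sides vanish at $t=0$ and have derivative $U'(t_0-t)$.

Assign the time $-U(r)\in[-S,0]$ to the point $M(\beta(t_0-r))$. This is a capacity parametrization. By Loewner's theorem, the normalized maps solve the differential equation in (3) with some continuous driving function $\widetilde x$. Let $e^{i\widetilde y}$ be the image of the boundary point $M(\infty)$ under these maps. At time $-U(r)$,
$$e^{i(\widetilde x-\widetilde y)}=\frac{M_{t_0-r}(\lambda_{t_0-r})}{M_{t_0-r}(\infty)}=\frac{\overline{Z_r}}{Z_r}=e^{i\theta_{-U(r)}}.$$
Thus $\widetilde y$ solves the equation for $y$ in (2), with the same value at time $-S$. It follows that $\widetilde y=y$ and $\widetilde x=x$ modulo $2\pi$ on $[-S,0]$.

The reparametrized curve $M\circ\beta$ therefore has the same driving function as $g_{-S}\circ\gamma$ on $(-S,0]$, so the two curves coincide. Take $\Psi=f_{-S}\circ M$. ∎

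## 5. Proof of Theorem 3

For an oriented simple arc $K$, let $\omega_K(z)$ be the harmonic measure of its right side from $z$ in $\widehat{\mathbb C}\setminus K$.

**Lemma 8.** Let $W$ be a conformal map from a neighborhood of $0$ into $\mathbb C$. For arcs $K\ni0$, as $\delta=\max_K|z|\to0$,
$$\operatorname{cap}W(K)-\operatorname{cap}K\to\log|W'(0)|,\qquad \omega_{W(K)}(\infty)-\omega_K(\infty)\to0 .$$

*Proof.* Composing with an affine map, we may assume $W(0)=0$ and $W'(0)=1$. Then $|W(z)-W(w)|=(1+O(\delta))|z-w|$ on $K$. Since logarithmic capacity equals transfinite diameter, the first claim follows.

Fix a closed disc $\{|z|\le\rho\}$ in the domain of $W$ and a large number $R$. Put $z_*=R\delta$. For small $\delta$, Harnack's inequality in $\{|z|>2\delta\}\cup\{\infty\}$ gives
$$\omega_K(z_*)=\omega_K(\infty)+O(1/R),\qquad \omega_{W(K)}(W(z_*))=\omega_{W(K)}(\infty)+O(1/R).$$
By conformal invariance, the two left sides differ by at most the probability that Brownian motion from $z_*$ reaches $\{|z|=\rho\}$ before $K$.

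The Green function of $\widehat{\mathbb C}\setminus K$ with pole at $\infty$ is $\int\log|z-w|\,d\sigma(w)-\operatorname{cap}K$, where $\sigma$ is the equilibrium measure of $K$. Since $\delta/4\le e^{\operatorname{cap}K}\le\delta$, this function is at most $\log(4R+4)$ at $z_*$ and at least $\log(\rho/\delta-1)$ on $\{|z|=\rho\}$. The probability above is therefore at most
$$\frac{\log(4R+4)}{\log(\rho/\delta-1)}.$$
Let $\delta\to0$ and then $R\to\infty$. ∎

The capacity of a growing simple arc is continuous and strictly increasing, so $v$ decreases continuously and strictly to $-\infty$. Put $H=2\pi h\circ v^{-1}$. After a change of variables, we must show that the average of $\varphi\circ H$ over $[-T,v(0)]$ tends to $\int\varphi\,d\mu$ as $T\to\infty$.

Take $\Gamma$ and $\Phi$ from Theorem 2, and now write $\theta_t=2\pi\,\omega_{\Gamma[-\infty,t]}(\infty)$. An equivalent change of measure does not affect an almost sure statement. So by Section 2(c), we may assume that $\theta$ is the stationary diffusion (1).

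The map $W=\Phi^{-1}$ carries small initial segments of $\Gamma$ to terminal segments of $\beta[0,t_0]$. The direction of travel is reversed, so right sides of $\Gamma$ correspond to left sides of $\beta$. With $\ell=\log|W'(0)|$, Lemma 8 gives, pathwise,
$$H(t+\ell)=\theta_{t+o(1)}+o(1)\qquad(t\to-\infty).$$
Fix $\varepsilon>0$. Since $\varphi$ is uniformly continuous, for all sufficiently negative $t$,
$$\min_{|r|\le\varepsilon}\varphi(\theta_{t+r})-\varepsilon\ \le\ \varphi(H(t+\ell))\ \le\ \max_{|r|\le\varepsilon}\varphi(\theta_{t+r})+\varepsilon .$$

The two bounds are bounded stationary ergodic processes. By Birkhoff's theorem, their time averages converge almost surely to their expectations. By path continuity and dominated convergence, both expectations tend to $\int\varphi\,d\mu$ as $\varepsilon\to0$ along a sequence. Finally, because $\varphi$ is bounded, neither the finite shift $\ell$ nor a bounded time interval affects the limiting average. This proves Theorem 3. ∎
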